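\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ql}{\mathbb{Q}_{\ell}}
\newcommand{\mc}{\mathcal}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Higher congruences by intersection theory]{Higher congruences for
rational points in proper families by intersection with the graph of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a proper morphism of smooth varieties over a field with $q$ elements, a
theorem of Fakhruddin determines the number of rational points of every fibre
modulo $q^{r+1}$, under hypotheses on the groups $CH_0,\dots,CH_r$ of the
fibres. We give a short proof by intersecting a decomposition of the diagonal
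with the graphs of the powers of Frobenius. The divisibility comes from
comparing the degrees of two purely inseparable maps. The proof also shows that
the cohomological hypothesis of the original theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite field with $q$ elements. H.~Esnault \cite{esnault-fano}
showed that a smooth projective variety over $k$ with geometrically trivial
$CH_0$ has $1 \bmod q$ rational points. N.~Fakhruddin and C.~S.~Rajan \cite{FR}
extended this congruence to the singular members of a family with smooth base
and smooth total space, and Fakhruddin \cite{Fakh} then obtained congruences
modulo higher powers of $q$ by using cycles of higher dimension. The purpose of
this note is to give a simpler proof of his main theorem, in the following
slightly stronger form.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be smooth irreducible $k$-varieties and let $f:X\to Y$ be proper
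and dominant, with generic fibre $Z$ smooth and geometrically irreducible. Fix
$r\geq 0$. For a point $y\in Y$, closed or not, write $Z_y=f^{-1}(y)$ and
$\mc{Y}^{\circ}=\Spec(\mc{O}_{Y,y})-\{y\}$. Suppose that for $0\leq i\leq r$:
\begin{enumerate}
\item[(i)] for every non-generic $y$, the specialisation map
\cite[\S 20.3]{Fulton}
\[
CH_i(X\times_Y\mc{Y}^{\circ}/\mc{Y}^{\circ})\to CH_i(Z_y)
\]
is surjective;
\item[(ii)] for every $y$, there is a universal domain $K\supset k(y)$ such that
$CH_i(Z_y)\to CH_i((Z_y)_K)$ is an isomorphism.
\end{enumerate}
Put $b_{2i}=\dim H^{2i}(Z,\ql)$. Then every $y\in Y(k)$ satisfies
\[
|Z_y(k)|\equiv\sum_{i=0}^r b_{2i}\,q^i \mod q^{r+1}.
\]
\end{thm}

In \cite[Theorem 1.1]{Fakh} the sheaves $R^jf_*\ql$, $j\leq 2r$, are also
required to be constant, and $b_{2i}$ is defined as the rank of $R^{2i}f_*\ql$.
The two definitions agree by proper base change, so that theorem is contained in
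the one above.

The proof in \cite{Fakh} decomposes the diagonal of $Z$, spreads the result over
$Y$, and removes the error terms by a moving lemma and a nilpotence argument for
proper correspondences. It then studies the action on $H^*_c(X,\ql)$, using
alterations, the hard Lefschetz theorem, Deligne's integrality theorem and the
trace formula. Esnault \cite[\S 3.2]{esnault-rem} has indicated another
cohomological argument, over a discrete valuation ring. It rests on an
integrality theorem over local fields, and assumes that specialisation on
cohomology is injective in degrees above $2r$ as well. Closest to our method is
B.~Kahn's treatment \cite{Kahn} of a single smooth projective variety, which
counts points of motives by intersecting with Frobenius. It still uses
alterations, and it obtains integrality from the eigenvalues of Frobenius on
cohomology.

\bigskip
Our proof has two ingredients. The first is to run Bloch's argument
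\cite{Bloch,BS}, in the iterated form found in \cite{Paranjape} and
\cite[Lemma 2.1]{Fakh}, directly on the projection $X\times_YX\to X$. By (i),
the cycle to be subtracted at each step comes from a class on all of $X$, so
there are no error terms to remove. The second is that a subvariety of
$X\times X$ whose first projection has codimension $c$ becomes divisible by
$q^c$, \emph{as a cycle}, when pulled back by Frobenius on the first factor.
Together they give the congruence over every finite extension of $k$ up to a
fixed denominator, which a classical argument (compare \cite{Ax} and
\cite[Lemma 2.8]{Kleiman}) then clears. As in \cite{FR}, refined intersections
take care of the fact that $Y$ need not be proper. Apart from these we use the
rationality of the zeta function \cite{Dwork} and, only in order to identify the
numbers $b_{2i}$, cycle classes on the smooth proper variety $Z$.

\bigskip
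\emph{Notations and Conventions.} Varieties are reduced, separated and of finite
type, and subvarieties are closed and irreducible. Chow groups have rational
coefficients. We write $p$ for the characteristic of $k$ and $k_m$ for its
extension of degree $m$. Cohomology is geometric $\ell$-adic cohomology,
$\ell\neq p$, with Tate twists omitted. We put $N=\dim X$ and $n=\dim Z$, and
let $\delta:Y\to Y\times Y$ and $\Delta:X\to X\times X$ be the diagonals.

A regular embedding $\iota:S\to T$ of codimension $e$ has refined Gysin maps
$\iota^!:CH_j(T')\to CH_{j-e}(S\times_TT')$ for all $T'\to T$. They are defined
with integer coefficients, and they commute with proper pushforward, with flat
pullback and with one another. If $T'$ is smooth and transverse to $\iota$, then
$\iota^!$ is the ordinary pullback to $S\times_TT'$
\cite[Theorems 6.2 and 6.4]{Fulton}. For a variety $T$ over $Y$ and classes
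$\alpha\in CH_j(T)$, $\beta\in CH^{n-i}(X)$ we set
\[
\alpha\times_Y\beta=\delta^!(\alpha\times\beta)\in CH_{j+i}(T\times_YX).
\]
This does not require $f$ to be flat. For $\alpha\in CH^i(X)$ and
$\beta\in CH^{n-i}(X)$ we put
$\langle\alpha,\beta\rangle=\deg(\alpha|_Z\cdot\beta|_Z)$, so that
$f_*(\alpha\cdot\beta)=\langle\alpha,\beta\rangle[Y]$.

\section{Lemmas}

Throughout, $f$ is as in Theorem \ref{thm:main}. The first two lemmas decompose
the diagonal, and are the only place where (i) and (ii) are used.

\begin{lem}\label{lem:lift}
Let $A\subset X$ be a subvariety with generic point $x$, let $y=f(x)$ and let
$i\leq r$. Every class of dimension $i$ on the generic fibre $(Z_y)_{k(x)}$ of
$A\times_YX\to A$ is the restriction of $[A]\times_Y\beta$ for some
$\beta\in CH^{n-i}(X)$.
\end{lem}

\begin{proof}
Embed $k(x)$ in $K$ over $k(y)$. Extension of the ground field is injective on
Chow groups with rational coefficients, so by (ii) the given class is the base
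change of some $\xi\in CH_i(Z_y)$. The specialisation of a cycle is, by
definition, the Gysin pullback to $Z_y$ of its closure. Hence by (i), $\xi$ is
the Gysin pullback of some $\beta\in CH^{n-i}(X)$. If $y$ is generic, we simply
take for $\beta$ the closure of $\xi$.

To see that $\beta$ has the required property, shrink $Y$ around $y$ so that
$S=f(A)$ is smooth, and let $\iota:S\to Y$ be the inclusion. Then
\[
[S]\times_Y\beta=\delta^!\iota^!([Y]\times\beta)
=\iota^!\delta^!([Y]\times\beta)=\iota^!\beta ,
\]
which restricts to $\xi$ on $Z_y$. Since $A\to S$ is flat near $x$ and
$\delta^!$ commutes with flat pullback, $[A]\times_Y\beta$ restricts to
$\xi_{k(x)}$.
\end{proof}

\begin{lem}\label{lem:decomp}
The group $CH_N(X\times_YX)$ is spanned by
\begin{enumerate}
\item the classes $\alpha\times_Y\beta$ with $\alpha\in CH^i(X)$,
$\beta\in CH^{n-i}(X)$ and $i\leq r$;
\item the classes of subvarieties $V$ such that $p_1(V)$ has codimension $>r$ in
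$X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V\subset X\times_YX$ be a subvariety of dimension $N$. We show that $[V]$
lies in the span by descending induction on the codimension $i$ of $A=p_1(V)$.
This is clear if $i>r$. If $i\leq r$, the generic fibre of $V\to A$ has
dimension $i$, so Lemma \ref{lem:lift} gives a $\beta$ such that
\[
[V]-[A]\times_Y\beta\in CH_N(A\times_YX)
\]
vanishes over the generic point of $A$, and hence over a dense open subset of
$A$. By the localisation sequence, this difference is a combination of
subvarieties whose first projections are strictly contained in $A$. The
induction hypothesis applies to them.
\end{proof}

For the next two lemmas, fix $m\geq1$ and put $Q=q^m$. Let $F$ denote the $Q$-th
power Frobenius of any $k$-scheme. It is a $k$-morphism and commutes with all
$k$-morphisms. On an irreducible variety of dimension $d$ it is a finite
universal homeomorphism of degree $Q^d$, and it is flat if the variety is
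smooth. Put $\phi=F\times\mathrm{id}:X\times X\to X\times X$.

\begin{lem}\label{lem:div}
Let $A\subset X$ be a subvariety of codimension $c$. Then $F^*[A]=Q^c[A]$. If
$V\subset X\times X$ is a subvariety with $p_1(V)=A$, then $\phi^*[V]$ is $Q^c$
times a cycle with integer coefficients.
\end{lem}

\begin{proof}
The cycle $F^*[A]$ is a multiple of $[A]$. As $F_*F^*[A]=Q^N[A]$ and
$F_*[A]=Q^{N-c}[A]$, the first claim follows.

The map $\phi$ is a homeomorphism, finite and flat of degree $Q^N$. So
$V'=\phi^{-1}(V)_{\mathrm{red}}$ is irreducible, and $\phi^*[V]=e[V']$ for an
integer $e$ with
\[
e\cdot[k(V'):k(V)]=Q^N .
\]
In particular $e$ is a power of $p$. Being reduced, $V'$ is contained in
$A\times X$, so it is a closed subscheme of the base change of $V\to A$ along
$F:A\to A$. Since $V$ dominates $A$, this base change has generic degree
$Q^{N-c}$ over $V$. Therefore $[k(V'):k(V)]\leq Q^{N-c}$, that is, $e\geq Q^c$.
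Both numbers are powers of $p$, so $Q^c$ divides $e$.
\end{proof}

\begin{lem}\label{lem:count}
Let $y\in Y(k)$. There is a linear form $\tau_m:CH_N(X\times_YX)\to\Q$ such that
\begin{enumerate}
\item[(a)] $\tau_m([\Delta(X)])=|Z_y(k_m)|$;
\item[(b)] $\tau_m(\alpha\times_Y\beta)=Q^i\langle\alpha,\beta\rangle$ for
$\alpha\in CH^i(X)$ and $\beta\in CH^{n-i}(X)$;
\item[(c)] $\tau_m([V])\in Q^c\Z$ if $V$ is a subvariety such that $p_1(V)$ has
codimension $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $dF=0$, the graph of $F$ on a smooth variety is transverse to the
diagonal. The fixed schemes $X^F$ and $Y^F$ are thus finite and \'etale over
$k$, with geometric points $X(k_m)$ and $Y(k_m)$. The scheme
$P=\phi^{-1}(X\times_YX)$ is defined in $X\times X$ by $F(f(x))=f(x')$, so
$\Delta^{-1}(P)=f^{-1}(Y^F)$. Consider the maps
\[
CH_N(X\times_YX)\xrightarrow{\phi^*}CH_N(P)\xrightarrow{\Delta^!}
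CH_0(f^{-1}(Y^F))\xrightarrow{f_*}CH_0(Y^F).
\]
The points of $Y^F$ form a basis of the last group. We define $\tau_m(\gamma)$
to be the coefficient of $[y]$ in $f_*\Delta^!\phi^*\gamma$.

(a) The scheme $\phi^{-1}(\Delta(X))$ is the graph of $F$, so
$\Delta^!\phi^*[\Delta(X)]=[X^F]$ by transversality. The part of $X^F$ above $y$
has degree $|Z_y(k_m)|$ over $k$.

(b) As $\delta^!$ commutes with $\phi^*$ and with $\Delta^!$, Lemma
\ref{lem:div} gives
\[
\Delta^!\phi^*\delta^!(\alpha\times\beta)
=\delta^!\Delta^!(F^*\alpha\times\beta)=Q^i\,\delta^!(\alpha\cdot\beta).
\]
In the last term $X$ maps to $Y\times Y$ by $f$ followed by $(F,\mathrm{id})$.
The map $(F,\mathrm{id})$ is transverse to $\delta$, so
\[
f_*\delta^!(\alpha\cdot\beta)=\delta^!f_*(\alpha\cdot\beta)
=\langle\alpha,\beta\rangle\,\delta^![Y]=\langle\alpha,\beta\rangle\,[Y^F].
\]

(c) This follows from Lemma \ref{lem:div}, because $\Delta^!$ and $f_*$ are
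defined with integer coefficients.
\end{proof}

The last lemma is the classical device for clearing denominators.

\begin{lem}\label{lem:denom}
Let $u_m=\sum_{j=1}^s n_j\lambda_j^m$, where the $\lambda_j$ are distinct
algebraic numbers and the $n_j$ are nonzero integers. Suppose there is an
integer $D\geq1$ with $Du_m\in\Z$ for all $m\geq1$. Then the $\lambda_j$ are
algebraic integers, and $u_m\in\Z$ for all $m\geq 1$.
\end{lem}

\begin{proof}
By inverting a Vandermonde matrix we can write $n_j\lambda_j^m$ as a linear
combination of $u_m,\dots,u_{m+s-1}$ with coefficients independent of $m$. So
the powers of $\lambda_j$ are bounded for each non-archimedean absolute value on
$\overline{\Q}$, and $\lambda_j$ is an algebraic integer. Then $u_m$ is both
rational and an algebraic integer.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:decomp} there is an equality
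\begin{equation}\label{eq:decomp}
[\Delta(X)]=\sum_{i=0}^r\sum_j\alpha_{ij}\times_Y\beta_{ij}+\Gamma
\end{equation}
in $CH_N(X\times_YX)$, where $\alpha_{ij}\in CH^i(X)$,
$\beta_{ij}\in CH^{n-i}(X)$, and $\Gamma$ is a cycle such that $p_1(|\Gamma|)$
has codimension $>r$. Let $D$ be a common denominator for the coefficients of
$\Gamma$.

We first check that
\begin{equation}\label{eq:betti}
\sum_j\langle\alpha_{ij},\beta_{ij}\rangle=b_{2i}\qquad(0\leq i\leq r).
\end{equation}
Restrict \eqref{eq:decomp} to $Z\times_{k(Y)}Z$, and let each term $\gamma$ act
on $H^{2i}(Z,\ql)$ by $v\mapsto p_{1*}(\gamma\cup p_2^*v)$. The diagonal acts as
the identity. The image of $\Gamma$ consists of classes supported on a closed
subset of codimension $>r$. Cohomology with such supports vanishes in degrees
$<2r+2$ \cite[VI.9.1]{Milne}, so $\Gamma$ acts as zero. Where $f$ is smooth we
have $\alpha\times_Y\beta=p_1^*\alpha\cdot p_2^*\beta$, so this term acts by
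$v\mapsto(\int_Z\beta\cup v)\,\alpha$. That map is zero unless $\alpha$ has
codimension $i$, in which case its trace is $\langle\alpha,\beta\rangle$. Taking
traces gives \eqref{eq:betti}.

Now let $y\in Y(k)$ and apply $\tau_m$ to \eqref{eq:decomp}. By Lemma
\ref{lem:count} and \eqref{eq:betti}, for every $m\geq1$,
\[
u_m:=q^{-(r+1)m}\Big(|Z_y(k_m)|-\sum_{i=0}^rb_{2i}\,q^{im}\Big)
=q^{-(r+1)m}\,\tau_m(\Gamma)\in\frac1D\,\Z .
\]
The zeta function $\zeta(Z_y,t)=\exp\big(\sum_m|Z_y(k_m)|t^m/m\big)$ lies in
$\Q(t)$ \cite{Dwork}. Hence $|Z_y(k_m)|$, and therefore also $u_m$, is a fixed
integral linear combination of the $m$-th powers of finitely many algebraic
numbers. Lemma \ref{lem:denom} gives $u_1\in\Z$, which is the required
congruence.
\end{proof}

\begin{cor}\label{cor:zeta}
For $f$ as in Theorem \ref{thm:main} and $y\in Y(k)$, every reciprocal zero or
pole of $\zeta(Z_y,t)\prod_{i=0}^r(1-q^it)^{b_{2i}}$ is $q^{r+1}$ times an
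algebraic integer.
\end{cor}

\begin{proof}
These are the numbers $q^{r+1}\lambda_j$, where the $\lambda_j$ are those to
which Lemma \ref{lem:denom} was just applied.
\end{proof}

Since we never use the cohomology of $Z_y$, we do not recover the finer
statement \cite[Corollary 3.1]{Fakh} about its individual cohomology groups.

\begin{rem}
In Lemma \ref{lem:decomp}, conditions (i) and (ii) for $CH_i$ are needed only at
the images of the points of codimension $i$ of $X$. If $f$ is flat, it therefore
suffices to impose them at the points of codimension $\leq r$ of $Y$. For $r=0$
and any $f$ as in the theorem, only the generic fibre is involved, as in
\cite[Corollary 1.2]{FR}.
\end{rem}

\end{document}
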